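\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Norm of the $\mathcal H$-Harmonic Bergman Projection]
{The Norm of the $\mathcal H$-Harmonic Bergman Projection in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each $\beta>-1$ we find the exact order of the norm of the
$\mathcal H$-harmonic Bergman projection $P_\beta$ on $L^p_\alpha$,
simultaneously in the dimension $n$, the exponent $p$ and the weight $\alpha$.
For $1<p<\infty$, the projection theorem of \"Ureyen holds with a bound
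independent of the dimension; for $p=1$ it does not.
When $\alpha=\beta$, the norm is comparable to
$p^*\min\{n,p^*\}^{(\beta-3)_+/4}$, where $p^*=\max\{p,p/(p-1)\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{SI}

Our notation is that of \cite{St} and \cite{U1}.
Let $n\geq3$, and let $\nu$ and $\sigma$ be the normalized volume and surface
measures on the unit ball $\mathbb B\subset\mathbb R^n$ and on its boundary
$\mathbb S$. The $\mathcal H$-harmonic functions are the solutions in
$\mathbb B$ of
$$(1-|x|^2)\Delta f(x)+2(n-2)\langle x,\nabla f(x)\rangle=0,$$
the Laplace equation of the hyperbolic metric.
For $\alpha>-1$, let $\nu_\alpha$ be the probability measure proportional to
$(1-|x|^2)^\alpha d\nu(x)$. We write $L^p_\alpha=L^p(\nu_\alpha)$, and
$\mathcal B^p_\alpha$ for its subspace of $\mathcal H$-harmonic functions.

For $\beta>-1$, the orthogonal projection of $L^2_\beta$ onto
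$\mathcal B^2_\beta$ is the integral operator
$$P_\beta f(x)=\int_{\mathbb B}\mathcal R_\beta(x,y)f(y)\,d\nu_\beta(y).$$
Its kernel has the expansion (see \cite[Section 1]{U1})
\begin{equation}\label{Kernel}
\mathcal R_\beta(x,y)=\sum_{m=0}^\infty c_m(\beta)S_m(|x|)S_m(|y|)Z_m(x,y),
\end{equation}
in which $Z_m$ is the zonal harmonic of degree $m$, and
$$S_m(r)=\frac{{}_2F_1(m,1-\frac n2;m+\frac n2;r^2)}{{}_2F_1(m,1-\frac n2;m+\frac n2;1)},
\qquad
\frac1{c_m(\beta)}=\int_{\mathbb B}|x|^{2m}S_m^2(|x|)\,d\nu_\beta(x).$$

Settling a conjecture of Stoll, \"Ureyen \cite[Theorem 1.1]{U1} proved that for
$1\leq p<\infty$, the operator $P_\beta:L^p_\alpha\to\mathcal B^p_\alpha$ is
bounded exactly when
\begin{equation}\label{Cond}
\alpha+1<p(\beta+1).
\end{equation}
Since then, Guo, Wang and Zhang \cite{GWZ} have bounded $P_\beta$ on spaces with
B\'ekoll\'e--Bonami weights, Zhang \cite{Zha} has shown that $P_0$ is of weak type
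$(1,1)$, and \"Ureyen \cite{U2} has extended the theorem to Bergman--Besov spaces.
These results rest on pointwise estimates of the kernel, and their constants
depend on $n$ in an unspecified way.

In this paper we determine the norm $\|P_\beta\|_{p,\alpha}$ of $P_\beta$ on
$L^p_\alpha$ up to a factor that depends on $\beta$ alone. Put
\begin{equation}\label{ab}
\kappa=\frac{\beta+1}4,\qquad a=\frac{\alpha+1}p,\qquad b=\beta+1-a,
\end{equation}
so that \eqref{Cond} reads $b>0$. Let $p'$ be the conjugate exponent of $p$.
For $2\leq p\leq\infty$ and $N\geq1$ define
\begin{align*}
\Lambda(p,N)&=\sqrt{N\min\{N,p\}}
+\max_{1\leq M\leq\min\{N,p\}}M\min\Bigl\{n,\frac pM\Bigr\}^{\kappa},\\
\mathcal E(p,a,b)&=\frac{\min\{n,p\}^{\max\{a,\kappa\}}}{b^{1/p'}}
+\Lambda\Bigl(p,\frac{\beta+1}a\Bigr).
\end{align*}

\begin{theorem}\label{TMain}
Let $\beta>-1$. For all $n\geq3$, $1\leq p<\infty$ and $\alpha>-1$ satisfying
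\eqref{Cond},
$$\|P_\beta\|_{p,\alpha}\sim
\begin{cases}
\mathcal E(p,a,b),&\text{if $2\leq p<\infty$};\\
\mathcal E(p',b,a),&\text{if $1\leq p<2$}.
\end{cases}$$
The implied constants depend only on $\beta$.
\end{theorem}

The maximum in $\Lambda$ is attained at $M=\min\{N,p\}$ if $\beta\leq3$, and at
$M=\min\{N,\max\{1,p/n\}\}$ if $\beta\geq3$.
This change at $\beta=3$ is already visible when the two weights agree.

\begin{corollary}\label{CEqual}
Let $\beta>-1$, $1<p<\infty$ and $p^*=\max\{p,p'\}$. With constants depending
only on $\beta$,
$$\|P_\beta\|_{p,\beta}\sim
\begin{cases}
p^*,&\text{if $\beta\leq3$};\\
p^*\min\{n,p^*\}^{(\beta-3)/4},&\text{if $\beta>3$}.
\end{cases}$$
\end{corollary}

In a fixed dimension, the order $p^*$ is known for the holomorphic projection
\cite{Zhu} and for the Euclidean harmonic one \cite{KNY,CKN}.
Uniformity in $n$ has no holomorphic counterpart. On the ball of $\mathbb C^n$,
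Liu \cite{Liu} bounded the $L^p$ norm of the unweighted projection from below by
$\Gamma(\frac{n+1}p)\Gamma(\frac{n+1}{p'})/\Gamma^2(\frac{n+1}2)$, which grows
exponentially in $n$ if $p\neq2$.

Fixing $p$ instead gives the following.

\begin{corollary}\label{CFixed}
Let $\alpha,\beta>-1$ and suppose that \eqref{Cond} holds.
\begin{enumerate}
\item[(i)] If $1<p<\infty$, then with constants depending only on $p$ and $\beta$,
$$\|P_\beta\|_{p,\alpha}\sim a^{-\max\{1/2,1/p\}}+b^{-\max\{1/2,1/p'\}}.$$
In particular, the norm is bounded independently of the dimension.
\item[(ii)] If $p=1$, then with constants depending only on $\beta$,
$$\|P_\beta\|_{1,\alpha}\sim
\frac{n^{\max\{\beta-\alpha,\kappa\}}}{\alpha+1}+\frac{n^\kappa}{\beta-\alpha}.$$
\end{enumerate}
\end{corollary}

Part (i) improves the earlier bounds even when $n$ is fixed. As $b\to0$,
the Schur test of \cite{U1} gives $O(b^{-1})$, and the theorem of \cite{GWZ},
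applied to power weights, gives $O(b^{-\max\{1,p-1\}})$.

We regard $P_\beta$ as a family of functions of $A=-\Delta_{\mathbb S}$, whose
eigenvalues are $\lambda_m=m(m+n-2)$. The first difficulty is the coefficient
$c_m(\beta)$. Its asymptotic expansion in \cite{U1} holds for each fixed $n$, and we
need the following uniform substitute. Here and below
$$\gamma=\frac{\beta+1}2=2\kappa.$$

\begin{theorem}\label{TCoef}
We can write $c_m(\beta)=U_0(m)+(\lambda_m/n^3)^\gamma U_1(m)$, where $U_0$ and $U_1$,
as multipliers of spherical harmonic expansions, are bounded on $L^s(\mathbb S)$,
$1\leq s\leq\infty$, by a constant depending only on $\beta$.
\end{theorem}

The function $\Lambda$ comes from the next inequality.

\begin{theorem}\label{TLP}
Let $2\leq p\leq\infty$, $q=p'$, $N\geq1$ and $t_0>0$. For $g\in L^q(\mathbb S)$,
$$N^{1/p}\biggl(\int_{t_0}^{e^Nt_0}\bigl\|(tA)^\gamma e^{-tA}g\bigr\|_q^q\,
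\frac{dt}t\biggr)^{1/q}\leq C\Lambda(p,N)\|g\|_q,$$
where $C$ depends only on $\gamma$.
\end{theorem}

Dimension-free Littlewood--Paley inequalities go back to Stein \cite{Ste}; see
\cite{Xu,LLL} for the growth of their constants in $p$.
Our proof starts from Stein's device of differentiating $\|e^{-tA}g\|_q^q$.
It also uses the reverse Poincar\'e inequality (see \cite{BGL}) and the
Li--Yau inequality \cite{LY}. For the lower bounds we pass from the sphere to
Euclidean space as in \cite{BC}. We then test on Riesz products and on complex
Gaussians, the latter being familiar from the study of the heat operator in complex
time \cite{We}.

Section \ref{SP} contains the preliminary material. Theorems \ref{TCoef} and
\ref{TLP} are proved in Sections \ref{SC} and \ref{SLP}. The upper and lower
estimates of the norm are obtained in Sections \ref{SU} and \ref{SL}, and in
Section \ref{SB} we deduce Theorem \ref{TMain} and its corollaries.

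\section{Preliminaries}\label{SP}

\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$.
Unless stated otherwise, these constants, and the positive constants $c$ and $C$,
depend only on $\beta$. Until the end of Section \ref{SL},
$$2\leq p\leq\infty,\qquad q=p',\qquad k=\min\{n,p\},\qquad d=n-1,$$
and $a,b$ are any positive numbers with $a+b=2\gamma$.
For functions, $\langle f,g\rangle$ is the integral of $fg$.
The symbol $\E$ denotes expectation, and a prime on a random variable denotes an
independent copy.

\subsection{The Spherical Laplacian}
The operator $U(A)$ multiplies spherical harmonics of degree $m$ by $U(\lambda_m)$.
The operators $H_t=e^{-tA}$ are positive, symmetric and fix constants, so they are
contractions on every $L^s(\mathbb S)$.
We use the moment inequality \cite[Section 6.6]{Ha}: if $-G$ generates a contraction
semigroup on a Banach space, $j$ is an integer and $0<\theta<j$, then
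\begin{equation}\label{Moment}
\|G^\theta f\|\leq C(\theta,j)\,\|f\|^{1-\theta/j}\|G^jf\|^{\theta/j}.
\end{equation}

Enumerate the rotation fields $x_j\partial_l-x_l\partial_j$, $j<l$, as $X_i$.
They are skew-symmetric, they commute with $A$, and $\sum_iX_i^2=-A$.
From now on $\nabla f=(X_if)_i$, so that $|\nabla f|$ is the length of the
spherical gradient. Arrays such as $\nabla^jf$ carry the $\ell^2$ norm.

\begin{lemma}\label{LGrad}
Let $f$ and $V$ be smooth functions on $\mathbb S$ with values in Euclidean spaces.
For $2\leq s\leq\infty$ and $j\geq1$,
\begin{equation}\label{Grad}
\|\nabla^jH_tf\|_s\leq (j/t)^{j/2}\|f\|_s.
\end{equation}
Moreover,
\begin{equation}\label{Product}
\bigl\||f||AV|\bigr\|_2\leq2\bigl\||\nabla f||\nabla V|\bigr\|_2
+\bigl\||f||\nabla^2V|\bigr\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla$ commutes with $H_t$, Jensen's inequality gives
$$H_t|f|^2-|H_tf|^2=2\int_0^tH_\tau|\nabla H_{t-\tau}f|^2\,d\tau\geq2t|\nabla H_tf|^2.$$
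This proves \eqref{Grad} for $j=1$, and we iterate.

On spherical harmonics of degree $m$, the map $\nabla$ has $L^2$ norm $\lambda_m^{1/2}$.
So does its adjoint, and hence $\|\sum_iX_iY_i\|_2^2\leq\sum_i\|\nabla Y_i\|_2^2$.
Applying this to the first sum in
$$f\otimes AV=-\sum_iX_i(f\otimes X_iV)+\sum_iX_if\otimes X_iV$$
yields \eqref{Product}.
\end{proof}

\subsection{The Factor $S_m(r)$}
For $\lambda\in\mathbb C\setminus(-\infty,0)$ let
$m=\sqrt{\lambda+(n-2)^2/4}-(n-2)/2$. For $\re\tau\geq0$ put
$$\phi(\tau,\lambda)=e^{-m\tau}\,
\frac{{}_2F_1(m,1-\frac n2;m+\frac n2;e^{-2\tau})}{{}_2F_1(m,1-\frac n2;m+\frac n2;1)}.$$
The series converges absolutely on the closed unit disc, and the denominator is
nonzero by Gauss's formula. Thus $\phi$ is continuous in $\tau$, and holomorphic for
$\re\tau>0$ and $\lambda\notin(-\infty,0]$. We have $\phi(0,\lambda)=1$ and
$\phi(\tau,\lambda)=O(|e^{-m\tau}|)$ for fixed $\lambda$.
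The hypergeometric equation becomes
\begin{equation}\label{ODE}
\phi_{\tau\tau}-(n-2)\coth\tau\;\phi_\tau=\lambda\phi.
\end{equation}

In high dimensions $\nu_\beta$ is concentrated where $1-r\sim1/n$, so we rescale. Set
$$r=e^{-\tau},\qquad u=n(1-r^2),\qquad\omega_n=8n^2d,\qquad L=A/\omega_n,\qquad
\Phi_u(\ell)=\phi(\tau,\omega_n\ell).$$
With $\ell_m=\lambda_m/\omega_n$ we then have $r^mS_m(r)=\Phi_u(\ell_m)$.

\begin{lemma}\label{LSub}
For $0\leq v<u<n$, the quotient $\Phi_u/\Phi_v$ is the Laplace transform of a
probability measure on $[0,\infty)$. In particular, since $\Phi_0=1$, the operator
$\Phi_u(L)$ is a contraction on every $L^s(\mathbb S)$.
\end{lemma}

\begin{proof}
Let $x_t$ be the diffusion started at $\tau$ whose generator is the left side of
\eqref{ODE}. Its drift is at most $-1$, so it reaches a given $\tau_1\in(0,\tau)$
at an almost surely finite time $T$. For $\lambda>0$, the process
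$e^{-\lambda t}\phi(x_t,\lambda)$ stopped at $T$ is a bounded martingale.
Hence $\phi(\tau,\lambda)=\phi(\tau_1,\lambda)\,\E e^{-\lambda T}$.
The case $\tau_1=0$ follows from the continuity theorem for Laplace transforms.
\end{proof}

Let $\ell>0$, and let $m>0$ correspond to $\lambda=\omega_n\ell$.
Take independent gamma variables $Y_1,Y_2,Y_3$ of unit scale and of shapes
$d/2$, $(m+1)/2$, $m/2$, and put
$$\Theta=\frac d{2Y_1},\qquad W=\frac{2Y_3}m\cdot\frac{2(Y_1+Y_2)}{m+n-2}.$$

\begin{lemma}\label{LGamma}
For $0<u<n$ and $\ell>0$, we have
$\Phi_u(\ell)=\E\exp\bigl(-\ell u^2\Theta W/(1-u/n)\bigr)$.
\end{lemma}

\begin{proof}
Let $w=\sinh^2\tau=u^2/(4n^2r^2)$. By the quadratic transformation
\cite[Theorem 3.1.1]{AAR}, $\phi$ is a constant multiple of
$w^{-m/2}{}_2F_1(\frac m2,\frac{m+d}2;m+\frac n2;-\frac1w)$.
By Euler's integral it is therefore a constant multiple of
$$\int_0^1(1+w/y)^{-m/2}\,y^{d/2-1}(1-y)^{(m-1)/2}\,dy.$$
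Now $Y_1/(Y_1+Y_2)$ has the beta distribution appearing here, $\phi=1$ at $w=0$, and
$(1+x)^{-m/2}=\E e^{-xY_3}$. Thus $\phi=\E\exp(-wY_3(Y_1+Y_2)/Y_1)$, which is the claim.
\end{proof}

As $\ell\to\infty$ we have $W\to1$ in probability. So for fixed $n$,
\begin{equation}\label{PhiLimit}
\lim_{\varepsilon\to0}\Phi_{\varepsilon u}(\ell/\varepsilon^2)=\varphi(u^2\ell),
\qquad\text{where }\varphi(\ell)=\E e^{-\ell\Theta},
\end{equation}
locally uniformly in $u,\ell>0$. Each negative moment of $\Theta$ is bounded in $n$.
By the central limit theorem, the family $\sqrt d\,(\Theta-1)$, $n\geq3$, is tight.
Consequently $\varphi(1)\sim1$, and
\begin{equation}\label{jn}
j_n:=\int_0^\infty\varphi(u^2)^2u^{2\gamma}\,\frac{du}u
=\frac{\Gamma(\gamma)}2\,\E(\Theta+\Theta')^{-\gamma}\sim1.
\end{equation}

\subsection{A Bilinear Form}
On $(0,n)$ let $d\mu(u)=\rho(u)\,du/u$, where $\rho(u)=(1-u/n)^{n/2-1}$. Note that
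\begin{equation}\label{rho}
\rho(u)\leq e^{-u/6}\quad(0<u<n),\qquad\rho(u)\geq e^{-u}\quad(0<u\leq n/2).
\end{equation}
In polar coordinates, $d\nu_\alpha$ is a constant multiple of
$u^{\alpha+1}d\mu(u)\,d\sigma$. Put
$$J(\ell)=\int_0^n\Phi_u(\ell)^2u^{2\gamma}\,d\mu(u).$$
Then $J(0)\sim1$ and $c_m(\beta)=J(0)/J(\ell_m)$.
For bounded functions $F,G$ of compact support in $(0,n)\times\mathbb S$, define
$$\mathcal Q(F,G)=\iint u^av^b\bigl\langle J(L)^{-1}\Phi_u(L)\Phi_v(L)F(v),G(u)\bigr\rangle
\,d\mu(u)\,d\mu(v).$$
For $1\leq s\leq\infty$, let $\mathcal N(s,a,b)$ be the norm of $\mathcal Q$ on
$L^s(\mu\times\sigma)\times L^{s'}(\mu\times\sigma)$.
If $a=(\alpha+1)/s$, then $f\mapsto u^af$ is a constant multiple of an isometry of
$L^s_\alpha$ onto $L^s(\mu\times\sigma)$. By \eqref{Kernel}, it carries $P_\beta$ to
the operator associated with $\mathcal Q$. Using also the symmetry of $\mathcal Q$, we get
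\begin{equation}\label{Reduction}
\|P_\beta\|_{s,\alpha}=\mathcal N(s,a,b)=\mathcal N(s',b,a)\qquad(1\leq s<\infty).
\end{equation}
It therefore suffices to estimate $\mathcal N:=\mathcal N(p,a,b)$ for $2\leq p\leq\infty$.

\section{Uniform Estimates of the Coefficients of Reproducing Kernels}\label{SC}

We continue $J$ holomorphically to a sector wider than the right half-plane, and
show that it has no zeros there when $n$ is large.

\begin{lemma}\label{LComplex}
There are absolute constants $0<\theta_0\leq1/8$ and $c,C>0$ such that, whenever
$|\theta|\leq\theta_0$, $|\arg\lambda+2\theta|<\pi/2$ and $x>0$,
$$|\phi(e^{i\theta}x,\lambda)|\leq
C\exp\Bigl(n|\theta|x-c\min\{x,1\}\sqrt{\re(e^{2i\theta}\lambda)/n}\Bigr).$$
\end{lemma}

\begin{proof}
Write $h=n-2$, $\xi=\re(e^{2i\theta}\lambda)>0$ and
$D(x)=he^{i\theta}\coth(e^{i\theta}x)$.
The function $\coth z-z/\sinh^2z$ is bounded for $|\arg z|\leq\pi/4$. Differentiating
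$D$ in $\theta$ therefore gives
\begin{equation}\label{Drift}
|D(x)-h\coth x|\leq Ch|\theta|.
\end{equation}
Where $\phi(e^{i\theta}x,\lambda)$ is nonzero, write it locally as $Re^{i\psi}$ with
$R>0$. The real part of \eqref{ODE} gives
$$R''-(\re D)R'=\bigl(\xi+\psi'^2-(\im D)\psi'\bigr)R\geq\bigl(\xi-\tfrac14(\im D)^2\bigr)R.$$
If $\theta_0$ is small, \eqref{Drift} implies
$h|\theta|\re D\geq h^2\theta^2+\frac14(\im D)^2$. Hence
$z(x)=e^{-h|\theta|x}|\phi(e^{i\theta}x,\lambda)|$ satisfies
\begin{equation}\label{Subsol}
z''-(\re D-2h|\theta|)z'\geq\xi z\qquad\text{where }z>0.
\end{equation}
Since $\re\sqrt\zeta\geq\sqrt{\re\zeta}$ for $\re\zeta>0$, we have
$$\re(e^{i\theta}m)\geq\sqrt{\xi+\tfrac14h^2\cos2\theta}-\tfrac h2>-h|\theta|.$$
Thus $z(x)\to0$ as $x\to\infty$. As $z(0)=1$, the maximum principle gives $z\leq1$.

Fix $x_0>0$. On $[x_0/2,\infty)$ we have $\re D\leq D_0:=Cn/\min\{x_0,1\}$.
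Let $\eta>0$ solve $\eta^2+D_0\eta=\xi$. On this interval $e^{-\eta(x-x_0/2)}$
satisfies the reverse of \eqref{Subsol}, so the maximum principle gives
$z(x_0)\leq e^{-\eta x_0/2}$. Finally, $\eta\geq\frac12\min\{\sqrt\xi,\xi/D_0\}$.
With $s=\min\{x_0,1\}\sqrt{\xi/n}$, this yields
$\eta x_0\geq c\min\{s,s^2\}\geq c(s-1)$.
\end{proof}

Since $\min\{\tau,1\}\geq u/(2n)$, the case $\theta=0$ gives
\begin{equation}\label{Decay}
\Phi_u(\ell)\lesssim e^{-cu\sqrt\ell}\qquad(0<u<n,\ \ell\geq0).
\end{equation}
By \eqref{PhiLimit} and dominated convergence it follows that, for each fixed $n$,
\begin{equation}\label{JLimit}
\lim_{\ell\to\infty}\ell^\gamma J(\ell)=j_n.
\end{equation}
Let $\Sigma(\theta)=\{\ell\neq0:|\arg\ell|\leq\pi/2+\theta\}$.

\begin{lemma}\label{LJ}
The function $J$ extends holomorphically to a neighborhood of $\Sigma(\theta_0)$,
and $|J(\ell)|\lesssim(1+|\ell|)^{-\gamma}$ on $\Sigma(\theta_0)$.
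If $n$ is large in terms of $\beta$, then
\begin{equation}\label{Rates}
|J(\ell)-J(0)|\lesssim\ell\quad(\ell>0),\qquad
|\ell^\gamma J(\ell)-j_n|\lesssim\ell^{-1/4}\quad(\ell\geq1).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\tau$,
$$J(\ell)=2n^{2\gamma}\int_0^\infty\phi(\tau,\omega_n\ell)^2
(1-e^{-2\tau})^\beta e^{-n\tau}\,d\tau.$$
For $\ell>0$, Lemma \ref{LComplex} allows us to rotate the path to the ray
$\arg\tau=\theta=\pm\theta_0$. The new integral is holomorphic for
$|\arg\ell+2\theta|<\pi/2$. On the smaller sector
$|\arg\ell+2\theta|\leq\pi/2-\theta_0$, its modulus is at most a constant times
$$n^{2\gamma}\int_0^\infty\min\{x,1\}^\beta
\exp\bigl(-nx/2-cn|\ell|^{1/2}\min\{x,1\}\bigr)\,dx\lesssim(1+|\ell|)^{-\gamma}.$$
The two smaller sectors cover $\Sigma(\theta_0)$.

For $n\geq5$ we have $\E(\Theta W)=d/(d-2)\leq2$. Lemma \ref{LGamma} then gives
$0\leq1-\Phi_u(\ell)\leq2\ell u^2/(1-u/n)$, and the first estimate in \eqref{Rates} follows.

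For the second, substitute $y=u(1-u/n)^{-1/2}$. Then
$u^{2\gamma}d\mu(u)=\tilde\rho(y)y^{2\gamma}dy/y$, where
$$\tilde\rho(y)=\rho(u)\Bigl(1-\frac un\Bigr)^\gamma\Bigl(1-\frac u{2n-u}\Bigr),
\qquad0\leq1-\tilde\rho(y)\lesssim u\leq y.$$
Put $\Xi=\Theta W+\Theta'W'$, where $(\Theta',W')$ is an independent copy of the pair
$(\Theta,W)$. By Lemma \ref{LGamma},
$$\ell^\gamma J(\ell)=\tfrac12\Gamma(\gamma)\,\E\,\Xi^{-\gamma}
+O\bigl(\ell^{-1/2}\,\E\,\Xi^{-\gamma-1/2}\bigr).$$
If $\ell\geq1$, then $m\geq n\sqrt\ell$. Each factor of $W$ is a gamma variable of
shape at least $m/2$, scaled to have mean $1+O(1/m)$.
So for $s\in\{\gamma,\gamma+1/2\}$ and large $n$, we have
$(\E|W^{-s}-1|^2)^{1/2}\lesssim m^{-1/2}$.
The ratio $\Xi/(\Theta+\Theta')$ lies between $W$ and $W'$.
The Cauchy--Schwarz inequality now shows that
$\E\,\Xi^{-s}=\E(\Theta+\Theta')^{-s}+O(m^{-1/2})$, and \eqref{jn} completes the proof.
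\end{proof}

\begin{lemma}\label{LZero}
As $n\to\infty$, $J$ converges locally uniformly in the interior of
$\Sigma(\theta_0)$ to a function without zeros.
\end{lemma}

\begin{proof}
For fixed $\ell>0$, we have $\Theta W\to1$ in probability and $\rho(u)\to e^{-u/2}$. Hence
$$J(\ell)\to\int_0^\infty e^{-2\ell u^2-u/2}u^\beta\,du
=(4\ell)^{-\gamma}f\Bigl(\frac1{4\sqrt\ell}\Bigr),\qquad
f(z)=\int_0^\infty e^{-s^2/2-zs}s^\beta\,ds.$$
By Lemma \ref{LJ} and Vitali's theorem, it remains to show that $f(z)\neq0$ for $\re z>0$.
This is clear for real $z$. Integration by parts gives $f''=zf'+(\beta+1)f$, so
$y=e^{-z^2/4}f$ solves $y''=(z^2/4+\beta+1/2)y$.
Suppose that $y(z_0)=0$ with $\re z_0>0$ and $\im z_0\neq0$.
Multiply the equation by $\bar y$ and integrate along $z_0+[0,\infty)$, where $y$ and
$y'$ decay rapidly. The imaginary part gives $\int\im(z^2)|y|^2=0$.
This is impossible, since $\im(z^2)$ has constant sign on the ray.
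\end{proof}

\begin{proof}[Proof of Theorem \ref{TCoef}]
As $J(0)\sim1$ and $\omega_n\sim n^3$, we must find multipliers $U_0,U_1$ of norm
$O(1)$ on every $L^s(\mathbb S)$ such that
\begin{equation}\label{Split}
J(L)^{-1}=U_0+L^\gamma U_1.
\end{equation}
First let $n$ be large, and put $g(\ell)=(1+\ell)^\gamma J(\ell)$.
By Lemma \ref{LJ}, the function $g(\ell)-(J(0)+j_n\ell)/(1+\ell)$ is $O(1)$ on
$\Sigma(\theta_0)$ and is $O(\min\{\ell,1/\ell\}^{1/4})$ for $\ell>0$.
Apply the two-constants theorem to rectangles of unit width in the variable $\log\ell$.
It gives an absolute $\eta\in(0,1)$ such that this function is
\begin{equation}\label{Small}
O\bigl(\min\{|\ell|,1/|\ell|\}^\eta\bigr)\quad\text{on }\Sigma(\theta_0/2).
\end{equation}
Since $J(0)\sim j_n\sim1$, it follows that $|g|\sim1$ on $\Sigma(\theta_0/2)$ outside a
compact set independent of $n$. By Lemma \ref{LZero}, there is $n_0=n_0(\beta)$ such
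that $|g|\sim1$ on all of $\Sigma(\theta_0/2)$ for $n\geq n_0$.

Fix an integer $K\geq\gamma+1$, and set
$$\chi(\ell)=(1+\ell)^{-2K}\sum_{j<K}\binom{2K}j\ell^j,\qquad
U_0=\frac\chi J,\qquad U_1=\frac{1-\chi}{\ell^\gamma J}.$$
Then \eqref{Split} holds, and both functions
$$U_0(\ell)-\frac1{J(0)(1+\ell)},\qquad U_1(\ell)-\frac\ell{j_n(1+\ell)}$$
satisfy \eqref{Small}. If $U$ is either of them, Cauchy's formula gives
$$U(L)=\frac1{2\pi i}\int_{\partial\Sigma(\theta_0/2)}U(z)(z-L)^{-1}\,dz.$$
For $\re z<0$ we have $\|(z-L)^{-1}\|\leq1/|\re z|$ on every $L^s$, because $e^{-tL}$ is
a contraction. Hence $\|U(L)\|\lesssim1$. The operators $(1+L)^{-1}$ and $L(1+L)^{-1}$
have norm at most $2$, so the theorem holds for $n\geq n_0$.

For the finitely many $n<n_0$, constants may depend on $n$.
It is proved in \cite[Section 3]{U1} that $c_m(\beta)\Gamma(m+n-1)/\Gamma(m+\beta+n)$
has a complete asymptotic expansion in nonnegative powers of $1/m$.
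By Stirling's series there are therefore constants $e_j$ with
$$c_m(\beta)\lambda_m^{-\gamma}=\sum_{j<n}e_j(m+1)^{-j}+O(m^{-n})\qquad(m\geq1).$$
The multiplier $(m+1)^{-1}=\int_0^1r^m\,dr$ is an average of Euclidean Poisson
integrals, hence a contraction on every $L^s$. The remainder has a bounded kernel,
since $|Z_m|\leq C(n)m^{n-2}$ on $\mathbb S\times\mathbb S$.
This gives $U_1$, and we let $U_0$ account for the term $m=0$.
\end{proof}

\section{Littlewood--Paley Estimates on the Sphere}\label{SLP}

Every function is a linear combination of four nonnegative ones of no larger norm.
By density, it is thus enough to prove linear estimates on $L^q$ for a smooth $g>0$
with $\|g\|_q=1$. Fix such a $g$, and put
$$I(t)=\int_{\mathbb S}(H_tg)^{q-2}|\nabla H_tg|^2\,d\sigma,\qquad\delta(t)=tI(t),\qquad
h_\theta(t)=\|(tA)^\theta H_{3t}g\|_q.$$
Define $r\in[2,\infty]$ by $1/r=1/q-1/2=1/2-1/p$.

\begin{lemma}\label{LFisher}
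We have $\int_0^\infty\delta(t)\,dt/t\leq p$ and $\delta(t)\leq k$. With $f=H_tg$,
\begin{equation}\label{Iprime}
-I'(t)\geq(2-q)(q-1)\int_{\mathbb S}f^q|\nabla\log f|^4\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\frac d{dt}\int f^q\,d\sigma=-q(q-1)I$ gives $\int_0^\infty I\,dt\leq p$.
Let $\Psi(x,V)=x^{q-2}|V|^2$. Its second differential at $(x,V)$ in the direction $(y,Y)$ is
$$2x^{q-2}\bigl|Y-(2-q)yV/x\bigr|^2+(2-q)(q-1)x^{q-4}y^2|V|^2.$$
All components of $(f,\nabla f)$ solve the heat equation. So $-I'$ is the integral of
this expression at $(f,\nabla f)$, summed over the directions $X_i(f,\nabla f)$.
This proves \eqref{Iprime}. In particular $I$ is nonincreasing, whence $\delta\leq p$.

Since $\mathbb S$ has nonnegative Ricci curvature, the Li--Yau inequality \cite{LY} gives
$|\nabla\log f|^2-\partial_t\log f\leq d/(2t)$.
Multiplying by $f^q$ and integrating, we get $qI\leq d/(2t)$. Thus $\delta\leq n$.
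\end{proof}

\begin{lemma}\label{LFirst}
We have $\|tAH_{2t}g\|_q\leq\delta(t)^{1/2}$. For $\theta\geq0$, the operators
$(tA)^\theta H_{t/2}$ and $(1+tA)^\theta H_{t/2}$ have norm at most
$C(\theta)k^{\theta/2}$ on $L^q$ and on $L^p$. Moreover,
\begin{equation}\label{LPp}
\bigl\|(tA)^\gamma H_tF\bigr\|_{L^p(dt/t\times\sigma)}\lesssim k^\kappa\|F\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=H_tg$. By H\"older's inequality,
$\|\nabla f\|_q\leq I^{1/2}\|f^{1-q/2}\|_r\leq I^{1/2}$.
The first claim follows from \eqref{Grad} and
$\langle AH_tf,F\rangle=\langle\nabla f,\nabla H_tF\rangle$.
Hence $tAH_{2t}$ has norm $O(k^{1/2})$ on $L^q$. Taking products gives the second
claim on $L^q$ for integer $\theta$. The other cases follow from \eqref{Moment} and duality.

Let $\psi(x)=(x/(1+x))^\gamma e^{-x/2}$. The binomial series of
$(1-(1+tA)^{-1})^\gamma$ shows that $\psi(tA)$ has norm $O(1)$ on $L^\infty$.
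Also $\int_0^\infty\psi(x)^2\,dx/x<\infty$. So $F\mapsto\psi(tA)F$ maps $L^p(\sigma)$ to
$L^p(dt/t\times\sigma)$ with norm $O(1)$ for $p=\infty$ and $p=2$, and by
interpolation for all $p\geq2$.
Now \eqref{LPp} follows from $(tA)^\gamma H_t=(1+tA)^\gamma H_{t/2}\,\psi(tA)$.
\end{proof}

The next lemma is the main step. It shows that two powers of $A$ can be controlled
by $\delta$ with no factor $k$, which explains the threshold $\beta=3$.

\begin{lemma}\label{LSecond}
If $\theta\geq2$ and $p<\infty$, then
$h_\theta(t)\leq C(\theta)\bigl(\delta(t)^{1/2}+k^{\theta/2-1}\delta(t)^{1/q}\bigr)$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $\theta$. If $p<4$, then $k<4$ and
Lemma \ref{LFirst} gives $h_\theta\lesssim\delta^{1/2}$. Let $p\geq4$, so that $2<r\leq4$.
The estimates above are unchanged if $A$ and $\nabla$ are replaced by $tA$ and
$t^{1/2}\nabla$. We may therefore take $t=1$, and we write $\delta=I(1)$.

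Choose $s\in[1,2]$ with $-I'(s)\leq\delta$, and set
$$f=H_sg,\qquad w=f^{q/2},\qquad y=f^{1-q/2}=w^{2/r}.$$
Then $\nabla f=\frac2qy\nabla w$, $\|\nabla w\|_2^2\leq\delta$ and $\|y\|_r\leq1$.
We have $(2-q)(q-1)\geq1/(2p)$ and $r/2-1=2/(p-2)$. So \eqref{Iprime} and
H\"older's inequality give
$$\|\nabla y\|_r^r\leq\int f^q|\nabla\log f|^r\,d\sigma
\leq\delta^{2-r/2}(2p\delta)^{r/2-1}\lesssim\delta.$$
Split $y=y_0+y_1$ with $y_0=H_1y$. Since
$|y(\zeta)-y(\eta)|^r\leq|w(\zeta)-w(\eta)|^2$, Jensen's inequality for the kernel of
$H_1$ gives $\|y_1\|_r^r\leq2\langle w-H_1w,w\rangle\leq2\|\nabla w\|_2^2$. Thus
\begin{equation}\label{y1}
\|y_1\|_r+\|\nabla y_1\|_r\lesssim\delta^{1/r}.
\end{equation}

Let $F$ be smooth with $\|F\|_p\leq1$, and put $V=\nabla H_1F$. Then
\begin{equation}\label{Pair}
|\langle A^\theta H_1f,F\rangle|=|\langle\nabla f,A^{\theta-1}V\rangle|
\leq2\delta^{1/2}\bigl(\|y_0A^{\theta-1}V\|_2+\|y_1A^{\theta-1}V\|_2\bigr).
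\end{equation}
Recall that $1/r+1/p=1/2$ and $r,p\geq2$. For an integer $j\geq0$, iterating
\eqref{Product} and then using \eqref{Grad} gives
$$\|y_0A^jV\|_2\leq C(j)\sum_{i=0}^j\|\nabla^iH_1y\|_r\|\nabla^{2j-i+1}H_1F\|_p\leq C(j).$$
The same bound holds with $H_\tau F$ in place of $F$. Therefore
$\|y_0A^j(1-H_\tau)V\|_2\leq C(j)\min\{1,\tau\}$.
For $0<\epsilon<1$, the operator $A^\epsilon$ is a constant multiple of
$\int_0^\infty(1-H_\tau)\tau^{-1-\epsilon}\,d\tau$. It follows that
$\|y_0A^{\theta-1}V\|_2\lesssim1$.

For the other term, apply \eqref{Product} just once, to $y_1$ and
$\tilde V=A^{\theta-2}V=\nabla H_{1/2}(A^{\theta-2}H_{1/2}F)$.
By \eqref{y1}, \eqref{Grad} and Lemma \ref{LFirst},
$$\|y_1A\tilde V\|_2\leq2\|\nabla y_1\|_r\|\nabla\tilde V\|_p+\|y_1\|_r\|\nabla^2\tilde V\|_p
\lesssim\delta^{1/r}k^{\theta/2-1}.$$
Insert both bounds into \eqref{Pair}. Since $1/2+1/r=1/q$ and
$h_\theta(1)\leq\|A^\theta H_1f\|_q$, the lemma follows.
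\end{proof}

\begin{proof}[Proof of Theorem \ref{TLP}]
For $p=\infty$ the theorem follows from Lemma \ref{LFirst}, because
$\Lambda(\infty,N)\geq Nn^\kappa$. Let $p<\infty$.
Write $[h]$ for the $L^q$ norm of $h$ with respect to the probability measure
$dt/(Nt)$ on an interval $[t_0,e^Nt_0]$. We must show that
$N[h_\gamma]\lesssim\Lambda:=\Lambda(p,N)$ for every $t_0$.
By Lemma \ref{LFisher}, the mean of $\delta$ for this measure is at most
$D=\min\{n,p/N\}$. Hence
\begin{equation}\label{Means}
[\delta^{1/2}]\leq D^{1/2},\qquad[\delta^{1/q}]\leq D^{1/q}.
\end{equation}

Case (i): $\gamma<2$ and $N\leq p$. By \eqref{Moment} and Lemma \ref{LSecond},
$h_\gamma\lesssim h_2^\kappa\lesssim(1+\delta)^\kappa$.
As $(1+\delta)^{q-1}\leq(1+p)^{1/(p-1)}\leq3$, we also have
$h_\gamma^q\lesssim(1+\delta)^\kappa$. Since $\kappa<1$ and $D\geq1$, Jensen's inequality
gives $N[h_\gamma]\lesssim ND^\kappa$. This is the term $M=N$ in $\Lambda$.

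Case (ii): $\gamma<2$ and $N>p$. Now $D=p/N<1$, and it suffices to show that
$[h_\gamma]\lesssim D^{1/2}$. For $1\leq\gamma<2$ this follows from \eqref{Means} and
$h_\gamma\lesssim h_1+h_2\lesssim\delta^{1/2}+\delta^{1/q}$.
For $\gamma<1$, the identity
$\Gamma(1-\gamma)x^\gamma=\int_0^\infty s^{-\gamma}xe^{-sx}\,ds$ gives
$$h_\gamma(t)\lesssim\int_0^\infty\frac{h_1((1+s)t)}{s^\gamma(1+s)}\,ds.$$
We apply Minkowski's inequality and the bound for $[h_1]$, which is uniform in $t_0$.

Case (iii): $\gamma\geq2$. By Lemma \ref{LSecond} and \eqref{Means},
$$N[h_\gamma]\lesssim ND^{1/2}+k^{\kappa-1}ND^{1/q}.$$
Taking $M=\min\{N,p/k\}$ shows that $\Lambda\geq k^{\kappa-1}ND$.
This suffices if $N\leq p$, since then $D\geq1$.
If $N>p$, then $ND^{1/2}=\sqrt{Np}\leq\Lambda$, and the second term equals
$k^{\kappa-1}p\,x^{1/p}$ with $x=N/p$.
For $x\leq e^p$ it is at most $e\Lambda$. For $x>e^p$ we have
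$k^{\kappa-1}x^{1/p}\lesssim x^{1/2}$; indeed, either $p<4$ and $k<4$, or $p\geq4$ and
$k\leq\log x$. The second term is then $O(\sqrt{Np})$.
\end{proof}

\section{Upper Estimate of the Norm}\label{SU}

In this section and the next, $N=2\gamma/a$ and $\Lambda=\Lambda(p,N)$.
By the logarithmic length of an interval we mean its measure with respect to $du/u$.

\begin{proposition}\label{PUpper}
We have $\mathcal N\lesssim\mathcal E(p,a,b)$.
\end{proposition}

\begin{proof}
Put $R_v=v^{2\gamma}L^\gamma\Phi_v(L)$. By Lemma \ref{LSub},
$\Phi_v(L)=\int e^{-tL}\,d\pi_v(t)$ for a probability measure $\pi_v$.
If $t_j=4^{-j}v^2$, then \eqref{Decay} gives
$\pi_v([0,t_j])\leq e\,\Phi_v(1/t_j)\lesssim e^{-c2^j}$.
Since $\|L^\gamma e^{-tL}f\|_s$ is nonincreasing in $t$, it follows that
$$\|R_vf\|_s\lesssim\sum_{j=0}^\infty4^{j\gamma}e^{-c2^j}
\bigl\|(t_jL)^\gamma e^{-t_jL}f\bigr\|_s\qquad(1\leq s\leq\infty).$$
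Now $d\mu\leq dv/v$ and $L$ is a multiple of $A$. So Theorem \ref{TLP} and \eqref{LPp} give
\begin{align}
\|R_vg\|_{L^q(\mathcal I\times\mathbb S,\,\mu\times\sigma)}&\lesssim N^{-1/p}\Lambda\|g\|_q,\label{Rq}\\
\|R_vf\|_{L^p(\mu\times\sigma)}&\lesssim k^\kappa\|f\|_p,\label{Rp}
\end{align}
for every interval $\mathcal I\subset(0,n)$ of logarithmic length $N$.

Let $F$ and $G$ have norm one in $L^p(\mu\times\sigma)$ and $L^q(\mu\times\sigma)$.
Using \eqref{Split}, write $\mathcal Q(F,G)=Q^0+Q^++Q^-$. Here $Q^0$ contains $U_0$,
while $Q^+$ and $Q^-$ contain $L^\gamma U_1$ and are restricted to $u\leq v$ and to
$u>v$, respectively.

By \eqref{rho} we have $\|v^b\|_{L^q(\mu)}\lesssim b^{-1/q}$. Splitting the integral at
$u=1$ also gives
$$\|u^a\|_{L^p(\mu)}\lesssim(pa)^{-1/p}+\sup_{u<n}u^ae^{-u/(12p)}\lesssim N^{1/p}+k^a,$$
where $(pa)^{-1/p}=1$ if $p=\infty$. Hence $|Q^0|\lesssim(N^{1/p}+k^a)b^{-1/q}$.
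Either $N\leq2$ or $b\geq\gamma$, and $N^{1/p}\leq\sqrt N\leq\Lambda$. Therefore
$|Q^0|\lesssim k^ab^{-1/q}+\Lambda$.

Next,
$$Q^+=\iint_{u\leq v}\Bigl(\frac uv\Bigr)^a
\bigl\langle F(v),R_vU_1\Phi_u(L)G(u)\bigr\rangle\,d\mu(u)\,d\mu(v).$$
Let $\mathcal I_i=(ne^{-(i+1)N},ne^{-iN})$ for $i\geq0$, and let $F_i$ and $G_i$ be the
norms of the restrictions of $F$ and $G$ to $\mathcal I_i\times\mathbb S$.
If $u\in\mathcal I_i$, $v\in\mathcal I_j$ and $u\leq v$, then $i\geq j$ and
$(u/v)^a\lesssim e^{-2\gamma(i-j)}$.
Apply H\"older's inequality and \eqref{Rq} in $v$, and then H\"older's inequality in $u$:
$$|Q^+|\lesssim\sum_{i\geq j}e^{-2\gamma(i-j)}F_j\,N^{-1/p}\Lambda
\int_{\mathcal I_i}\|G(u)\|_q\,d\mu(u)
\leq\Lambda\sum_{i\geq j}e^{-2\gamma(i-j)}F_jG_i\lesssim\Lambda.$$

Finally,
$$Q^-=\iint_{u>v}\Bigl(\frac vu\Bigr)^b
\bigl\langle R_uU_1\Phi_v(L)F(v),G(u)\bigr\rangle\,d\mu(u)\,d\mu(v).$$
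This time take intervals $\mathcal I_i$ of logarithmic length $2\gamma/b$, and use
\eqref{Rp}. The same argument gives
$$|Q^-|\lesssim k^\kappa\sum_{i\geq j}e^{-2\gamma(i-j)}G_j
\int_{\mathcal I_i}\|F(v)\|_p\,d\mu(v)\lesssim k^\kappa b^{-1/q}.\qedhere$$
\end{proof}

\section{Lower Estimate of the Norm}\label{SL}

We first magnify $\mathcal Q$ at a boundary point. On Euclidean space of any
dimension, let $D=-\Delta$ and
$$K_v=D^\gamma\varphi(v^2D)\varphi(D)=\E\bigl[D^\gamma e^{-(v^2\Theta+\Theta')D}\bigr]
\qquad(v>0).$$
Since $\E\Theta^{-\gamma}<\infty$, this is convolution with an integrable function.

\begin{lemma}\label{LTransfer}
Let $g\in L^q(\mathbb R^j)$ with $1\leq j\leq d$, or let $g$ be a trigonometric
polynomial on $\mathbb R$, with norms taken as means over a period. Then
\begin{equation}\label{Transfer}
N^{1/p}\biggl(\int_0^\infty v^{qb}\|K_vg\|_q^q\,\frac{dv}v\biggr)^{1/q}
\lesssim\mathcal N\|g\|_q.
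\end{equation}
\end{lemma}

\begin{proof}
For functions on $(0,\infty)\times\mathbb R^d$, with the measure $du\,dx/u$, let
$$\mathcal Q_0(F,G)=\frac1{j_n}\iint u^av^b
\bigl\langle D^\gamma\varphi(u^2D)\varphi(v^2D)F(v),G(u)\bigr\rangle\,\frac{du}u\frac{dv}v.$$
We claim that
\begin{equation}\label{Q0}
|\mathcal Q_0(F,G)|\leq\mathcal N\|F\|_p\|G\|_q
\end{equation}
for bounded $F,G$ of compact support. While we prove this, $n$ is fixed.

For $\varepsilon>0$ put $\varepsilon_1=\varepsilon\omega_n^{-1/2}$ and
$s_\varepsilon=\varepsilon_1^d/|\mathbb S|$, where $|\mathbb S|$ is the area of $\mathbb S$.
Let $\zeta_\varepsilon(x)$ be the image of $\varepsilon_1x$ under the exponential map at a
fixed point of $\mathbb S$. On compact sets,
$d\sigma(\zeta_\varepsilon(x))=(1+o(1))s_\varepsilon\,dx$.
Define $F_\varepsilon(\varepsilon v,\zeta_\varepsilon(x))=F(v,x)$, extended by zero, and
define $G_\varepsilon$ likewise. Then
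$\|F_\varepsilon\|_p\|G_\varepsilon\|_q=(1+o(1))s_\varepsilon\|F\|_p\|G\|_q$.
Up to factors tending uniformly to $1$, the kernel of
$s_\varepsilon^{-1}\mathcal Q(F_\varepsilon,G_\varepsilon)$ as a form in $F,G$ is $u^av^b$ times
$$s_\varepsilon\sum_{m=0}^\infty\frac{\varepsilon^{2\gamma}}{J(\ell_m)}
\Phi_{\varepsilon u}(\ell_m)\Phi_{\varepsilon v}(\ell_m)
Z_m(\zeta_\varepsilon(x),\zeta_\varepsilon(y)).$$
By \eqref{Decay} and \eqref{JLimit}, on compact sets the terms are
$O(\varepsilon(1+\varepsilon m)^{d-1+2\gamma}e^{-c\varepsilon m})$.
If $\varepsilon\to0$ and $\varepsilon_1m\to t>0$, then $\varepsilon^2\ell_m\to t^2$.
By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz},
$m^{1-d}Z_m(\zeta_\varepsilon(x),\zeta_\varepsilon(y))$ then tends to $2/(d-1)!$ times the
mean of $e^{i\langle\xi,x-y\rangle}$ over the sphere $|\xi|=t$ in $\mathbb R^d$.
Hence, by \eqref{PhiLimit} and \eqref{JLimit}, the sums converge boundedly, as
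Riemann sums, to
$$\frac1{j_n(2\pi)^d}\int_{\mathbb R^d}|\xi|^{2\gamma}\varphi(u^2|\xi|^2)\varphi(v^2|\xi|^2)
e^{i\langle\xi,x-y\rangle}\,d\xi.$$
This proves \eqref{Q0}. By approximation, \eqref{Q0} holds for all $G\in L^q$ with
compact support in the variable $u$.

For $0<u<1$, Lemma \ref{LSub} and \eqref{PhiLimit} show that
$\varphi(\ell)/\varphi(u^2\ell)$ is the Laplace transform of a probability measure.
So $\varphi(D)/\varphi(u^2D)$ is a contraction on $L^q(\mathbb R^d)$. Take
$$G(u)=\psi(u)\frac{\varphi(D)}{\varphi(u^2D)}\,g,$$
where $\psi\geq0$ is bounded, has compact support in $(0,1)$, and has norm one in
$L^q(du/u)$. Then $\|G\|_q\leq\|g\|_q$ and
$$\mathcal Q_0(F,G)=\frac1{j_n}\int_0^1u^a\psi(u)\,\frac{du}u
\int_0^\infty v^b\langle F(v),K_vg\rangle\,\frac{dv}v.$$
The supremum of the first integral over $\psi$ is $(pa)^{-1/p}\sim N^{1/p}$.
Taking also the supremum over $F$ and using \eqref{jn}, we get \eqref{Transfer} for $j=d$.

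For the remaining cases fix a nonzero bump function $\chi$. Apply the case $j=d$ to
$g(x')\chi(x''/R)$, where $x=(x',x'')\in\mathbb R^j\times\mathbb R^{d-j}$, or to
$g(x_1)\chi(x/R)$ if $g$ is periodic. Divide by the $L^q$ norm of the cutoff and let
$R\to\infty$. As the kernel of $K_v$ is integrable, the normalized norms converge to
$\|g\|_q$ and $\|K_vg\|_q$, and Fatou's lemma applies.
\end{proof}

\begin{lemma}\label{LGauss}
Let $1\leq j\leq\min\{d,p\}$, and let $g(x)=(4\pi)^{-j/2}e^{-|x|^2/4}$ on $\mathbb R^j$. Then
$$\|K_vg\|_q\gtrsim j^\kappa v^{-2\gamma-j/p}\|g\|_q\qquad(v\geq1).$$
\end{lemma}

\begin{proof}
Let $0<\epsilon<1$, $z=\epsilon^2/j+i\epsilon/\sqrt j$ and $F(x)=\exp(-z|x|^2/(4v^2))$.
Since $j\leq p$,
$$\|g\|_q\|F\|_p\leq(4\pi)^{-j/(2p)}\Bigl(\frac{4\pi v^2j}{p\epsilon^2}\Bigr)^{j/(2p)}
\leq\frac{v^{j/p}}\epsilon.$$
Taking Fourier transforms gives
$$\langle K_vg,F\rangle=\frac{\Gamma(j/2+\gamma)}{\Gamma(j/2)}
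\Bigl(\frac z{v^2}\Bigr)^\gamma\,\E f\Bigl(\Theta+\frac{1+\Theta'}{v^2}\Bigr),
\qquad f(s)=(1+zs)^{-j/2-\gamma}.$$
On $[0,\infty)$ we have $|f|\leq1$ and $|f'|\lesssim\epsilon\sqrt j\leq\epsilon\sqrt d$.
At $s_0=1+2/v^2\leq3$ we have $|1+zs_0|^2\leq1+C\epsilon^2/j$, so
$|f(s_0)|\geq e^{-C\epsilon^2}$. The expectation above differs from $f(s_0)$ by at most
$$\E\min\bigl\{2,\;C\epsilon\sqrt d\,(|\Theta-1|+|\Theta'-1|)\bigr\}.$$
By tightness, this tends to $0$ with $\epsilon$, uniformly in $n$.
We can thus fix $\epsilon=\epsilon(\beta)$ so that the expectation has modulus at least $1/2$.
Then $|\langle K_vg,F\rangle|\gtrsim j^\gamma j^{-\gamma/2}v^{-2\gamma}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{PLower}
We have $\mathcal N\gtrsim\mathcal E(p,a,b)$.
\end{proposition}

\begin{proof}
We obtain the terms of $\mathcal E$ one at a time.

(i) Functions $F,G$ that are constant on each sphere give
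$$\mathcal N\geq J(0)^{-1}\|u^a\|_{L^p(\mu)}\|v^b\|_{L^q(\mu)}.$$
Restrict to $k/4<u<k/2$ and $v<1$, and use \eqref{rho}. This yields
$\mathcal N\gtrsim k^ab^{-1/q}$.

(ii) Take $g$ from Lemma \ref{LGauss} with $j=\lfloor\min\{d,p\}\rfloor\sim k$.
For $v<1$ the operator $\varphi(D)/\varphi(v^2D)$ is a contraction, so
$\|K_vg\|_q\geq\|K_1g\|_q\gtrsim k^\kappa\|g\|_q$.
The range $0<v<1$ in \eqref{Transfer} gives $\mathcal N\gtrsim k^\kappa b^{-1/q}$.

(iii) Let $1\leq M\leq\min\{N,p\}$, and take $g$ from Lemma \ref{LGauss} with
$j=\lfloor\min\{d,p/M\}\rfloor$. Then $j\sim\min\{n,p/M\}$ and $a+j/p\lesssim1/M$.
The range $v>1$ in \eqref{Transfer} gives
$$\mathcal N\gtrsim N^{1/p}j^\kappa\biggl(\int_1^\infty v^{-q(a+j/p)}\,\frac{dv}v\biggr)^{1/q}
\gtrsim N^{1/p}M^{1/q}j^\kappa\gtrsim M\min\Bigl\{n,\frac pM\Bigr\}^\kappa.$$

(iv) It remains to show that $\mathcal N\gtrsim\sqrt{N\min\{N,p\}}$.
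If $N\leq p$, this follows from (iii) with $M=N$. If $N>p$, put
$\epsilon=\sqrt{p/N}$ and consider the Riesz product
$$g(x)=\prod_{1\leq l\leq N}\bigl(1+\epsilon\cos(3^{-l}x)\bigr).$$
We have $\|g\|_1=1$ and $\|g\|_2^2\leq(1+\epsilon^2/2)^N\leq e^{p/2}$. Hence
$\|g\|_q\leq\|g\|_2^{2/p}\leq e^{1/2}$.
The Fourier coefficient of $g$ at $3^{-l}$ is $\epsilon/2$. So for $3^{l-1}\leq v\leq3^l$,
$$v^b\|K_vg\|_q\geq\frac\epsilon2\,v^b\,3^{-2l\gamma}\varphi(1)^2
\gtrsim\epsilon v^{-a}\geq\epsilon\,3^{-aN}=\epsilon\,3^{-2\gamma}.$$
Now \eqref{Transfer} gives $\mathcal N\gtrsim N^{1/p}\epsilon N^{1/q}=\sqrt{Np}$.
\end{proof}

\section{Bergman Projection}\label{SB}

We return to the range $1\leq p<\infty$, with $a$ and $b$ as in \eqref{ab}.

\begin{proof}[Proof of Theorem \ref{TMain}]
By \eqref{Reduction}, the norm equals $\mathcal N(p,a,b)=\mathcal N(p',b,a)$.
Apply Propositions \ref{PUpper} and \ref{PLower} to the first expression if
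$p\geq2$, and to the second if $p<2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CEqual}]
Since $P_\beta$ is self-adjoint, we may assume $p\geq2$. Let $k=\min\{n,p\}$.
We have $(\beta+1)/a=p$, $b\sim1$ and $k^a\leq p^{(\beta+1)/p}\lesssim1$.
Writing $x=p/M$, we obtain
$$\mathcal E(p,a,b)\sim k^\kappa+p+p\max_{1\leq x\leq p}\frac{\min\{n,x\}^\kappa}x
\sim p\,k^{\max\{\kappa-1,0\}},$$
and $\kappa-1=(\beta-3)/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CFixed}]
For fixed $2\leq p<\infty$ we have $\Lambda(p,N)\sim\sqrt N$, and so
$\mathcal E(p,a,b)\sim b^{-1/p'}+a^{-1/2}$, with constants depending on $p$ and $\beta$.
This gives (i). For (ii), note that $a=\alpha+1$, $b=\beta-\alpha$ and
$\Lambda(\infty,N)\sim Nn^\kappa$.
\end{proof}

\begin{remark}
Let $w_n$ be the best weak type $(1,1)$ constant of $P_\beta$ with respect to $\nu_\beta$.
Marcinkiewicz interpolation with the $L^2$ bound gives
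$\|P_\beta\|_{p,\beta}\lesssim p'w_n$ for $1<p\leq3/2$.
Taking $p'=n$ in Corollary \ref{CEqual}, we find $w_n\gtrsim n^{(\beta-3)/4}$.
Thus no dimension-free weak type estimate holds when $\beta>3$.
We do not know whether one holds for $\beta\leq3$, in particular in the case $\beta=0$
of \cite{Zha}. Nor do we determine the exact value of the norm, or the dependence of
the constants in Theorem \ref{TMain} on $\beta$.
\end{remark}

\end{document}
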